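# A proof of the graded Külshammer–Olsson–Robinson conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Evseev and Tsuchioka that the graded Cartan matrices of symmetric groups and Iwahori–Hecke algebras are equivalent over $\mathbb Z[v,v^{-1}]$ to explicit diagonal matrices. It follows from a diagonalisation theorem over $\mathbb Z[q]$ for a family of plethystic substitutions. The same theorem gives the graded Cartan invariants of all spin blocks of symmetric groups in odd characteristic. We also determine the simply-laced affine types in which the quantum Shapovalov form of the basic representation is equivalent to a diagonal matrix on every weight space.

## 1. Introduction

Put $\mathcal A=\mathbb Z[v,v^{-1}]$, $[n]_m=(v^{mn}-v^{-mn})/(v^m-v^{-m})$ and $[n]=[n]_1$. For square matrices over a ring $R$, write $Y\equiv_R Z$ if $Z=UYV$ with $U,V$ invertible over $R$. We call $Y$ *diagonalisable* if it is equivalent in this sense to a diagonal matrix. Let $m_k(\lambda)$ be the multiplicity of $k$ in a partition $\lambda$. Let $\mathrm{par}_b(w)$ be the number of $b$-tuples of partitions of total size $w$.

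Fix $\ell\ge2$. Let $\mathcal H_n$ be the Iwahori–Hecke algebra of $S_n$ at a primitive $\ell$-th root of unity, or the group algebra $\mathbb F_\ell S_n$ if $\ell$ is prime.

### Previous results

Külshammer, Olsson and Robinson [KOR] conjectured a diagonal form over $\mathbb Z$ for the Cartan matrix of $\mathcal H_n$. Its determinant was found by Brundan and Kleshchev [BK1]. After partial results and a blockwise refinement by Hill [H] and Bessenrodt–Hill [BH], the conjecture was proved by Evseev [E].

The algebra $\mathcal H_n$ is graded [BK2, R], so it has a graded Cartan matrix with entries in $\mathcal A$. Ando–Suzuki–Yamada [ASY] and Tsuchioka [T] studied its determinant, and Tsuchioka conjectured a diagonal form over $\mathcal A$ when $\ell$ is a prime power.

Evseev and Tsuchioka [ET, Conjectures 1.6 and 1.9] stated the conjecture for all $\ell$. They proved it over $\mathbb Q[v,v^{-1}]$, and over $\mathbb Z[\theta,\theta^{-1}]$ after any substitution $v=\theta\in\mathbb Q^\times$ [ET, Theorem 1.10]. These are the strongest previous results known to us, and both concern principal ideal domains. Over the two-dimensional ring $\mathcal A$ a diagonal form need not exist, and equivalence is not a local property of matrices.

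### New results

Put $\ell_k=\ell/(\ell,k)$. For $t\ge1$ let $t_k$ be the largest divisor of $t$ all of whose prime factors divide $\ell_k$. Following [ET], set
$$f_{k,t}=[\ell_kt_k]_{(\ell,k)t/t_k},\qquad I^v_\ell(\lambda)=\prod_{k\ge1}\prod_{t=1}^{m_k(\lambda)}f_{k,t},\qquad r^v_\ell(\lambda)=\prod_{k\ge1}\prod_{t=1}^{\lfloor m_k(\lambda)/\ell\rfloor}f_{k,t}.$$

**Theorem A.** *The Evseev–Tsuchioka conjectures hold for all $\ell\ge2$ and $n\ge0$.*

1. *If $M_n$ is the character table of $S_n$, then*
$$M_n\operatorname{diag}\Big(\prod_i[\ell]_{\lambda_i}\Big)_{\lambda\vdash n}M_n^{-1}\ \equiv_{\mathcal A}\ \operatorname{diag}\big(I^v_\ell(\lambda)\big)_{\lambda\vdash n}.$$
2. *The graded Cartan matrix of a block of $\mathcal H_n$ of weight $w$ is equivalent over $\mathcal A$ to the diagonal matrix with entries $I^v_\ell(\lambda)$, $|\lambda|\le w$, each repeated $\mathrm{par}_{\ell-2}(w-|\lambda|)$ times.*
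3. *The graded Cartan matrix of $\mathcal H_n$ is equivalent over $\mathcal A$ to $\operatorname{diag}(r^v_\ell(\lambda))$, where $\lambda$ runs over the partitions of $n$ with no part divisible by $\ell$.*

We deduce this from a more general theorem. Let $\Lambda=\bigoplus_n\Lambda^n$ be the ring of symmetric functions over $\mathbb Z$, with power sums $p_k$ and complete functions $h_k$. For $a=\sum a_iq^i\in\mathbb Z[q]$, define a $\mathbb Z[q]$-algebra endomorphism of $\Lambda[q]$ by
$$X_a(p_k)=a(q^k)\,p_k .$$
It preserves $\Lambda[q]$ because it sends $H(z)=\sum h_kz^k$ to $\prod_iH(q^iz)^{a_i}$. Let $X_{a,n}$ be its matrix in a $\mathbb Z$-basis of $\Lambda^n$.

Let $N\ge1$, and let $S$ be a set of divisors of $N$ such that $s\in S$ and $s\mid s'\mid N$ imply $s'\in S$. We call $a=\prod_{s\in S}\Phi_s(q)$ *admissible*, where $\Phi_s$ is the cyclotomic polynomial. Examples are
$$\frac{q^\ell-1}{q-1},\qquad \frac{q^\ell+1}{q+1}\ \ (\ell\text{ odd}),\qquad q^m\pm1,\qquad \Phi_N(q).$$
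For $d\ge1$ put $g=(d,N)$ and
$$d^*=d/g,\qquad K_d=\{k\ge1: g/(g,k)\in S\}.$$
Define
$$I_a(\lambda)=\prod_{d\ge1}\ \prod_{k\in K_d}\Phi_d(q)^{\lfloor m_k(\lambda)/d^*\rfloor}.\tag{1}$$

**Theorem B.** *If $a$ is admissible, then $X_{a,n}\equiv_{\mathbb Z[q]}\operatorname{diag}(I_a(\lambda))_{\lambda\vdash n}$ for every $n$.*

For odd $\ell=2b+1\ge3$, let $H_\theta$ be a nonzero cyclotomic quiver Hecke superalgebra of type $A^{(2)}_{2b}$ and highest weight $\Lambda_0$, over an algebraically closed field of characteristic not $2$. If the characteristic is $\ell$, these algebras are, up to Clifford factors, Morita superequivalent to the spin blocks of the symmetric groups [KKT].

**Theorem C.** *Let $a=(q^\ell+1)/(q+1)$. If $H_\theta$ has weight $w$, its graded Cartan matrix is equivalent over $\mathcal A$ to the diagonal matrix with entries $I_a(\lambda)|_{q=-v^2}$, $|\lambda|\le w$, each repeated $\mathrm{par}_{b-1}(w-|\lambda|)$ times. At $v=1$ these entries are $\prod_{k\text{ odd}}\prod_{t=1}^{m_k(\lambda)}\ell_kt_k$.*

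**Theorem D.** *Consider the Lusztig $\mathcal A$-form of the basic representation of an untwisted simply-laced quantum affine algebra. The Gram matrices of the Shapovalov form on all its weight spaces are diagonalisable over $\mathcal A$ if and only if the finite type is $A_n$, $D_n$ with $n\ge4$ even, or $E_8$.*

### Method

In §3 we construct local diagonalising bases by a short recursion. It uses Joyal's operator $\delta$ [J], and resembles the construction of divided powers from $\delta$ in [BS, §2]. At $q=1$ this already gives a short proof of the key theorem of [E].

In §4 we glue the local bases. The obstruction is a family of determinants in cyclotomic fields. Because our bases are unitriangular, these determinants are rational. Rational obstructions can be removed with cyclotomic units, much as Swan modules of cyclic groups are shown to be free [Sw].

The proof of Theorem B uses no representation theory. Theorems A, C and D are deduced in §§6–8.

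## 2. The eigenvalues

In §§2, 3 and 5, $a$ is admissible and $X=X_a$. Let $\zeta_d$ be a primitive $d$-th root of unity, $\operatorname{ord}_d$ the $\Phi_d$-adic valuation, and $\nu_r$ the $r$-adic valuation. We have $Xp_\mu=J(\mu)p_\mu$ with $J(\mu)=\prod_ia(q^{\mu_i})$.

The condition on $S$ shows that each $K_d$ is closed under taking divisors, and that $K_d\subseteq K_{d'}$ if $d\mid d'$.

The polynomial $a(q^j)$ is squarefree, and it vanishes at $\zeta_d$ exactly when the order of $\zeta_d^j$ lies in $S$. This forces $d^*\mid j$. Since $\zeta_d^{d^*}$ has order $(d,N)$, we get
$$\operatorname{ord}_d a(q^j)=\begin{cases}1& j\in d^*K_d,\\0&\text{otherwise.}\end{cases}\tag{2}$$

For each $b\ge1$ there is a size-preserving permutation $\gamma_b$ of the set of partitions with
$$m_{bk}(\gamma_b\lambda)=\lfloor m_k(\lambda)/b\rfloor\quad\text{for all }k.\tag{3}$$
To construct it, write $\lambda$ as the union of $b$ copies of a partition $\sigma$ and a partition $\rho$ whose multiplicities are less than $b$. Replace the copies of $\sigma$ by $(b\sigma_1,b\sigma_2,\dots)$. Replace $\rho$ by its image under Glaisher's bijection, which has no part divisible by $b$.

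By (1)–(3), $\operatorname{ord}_dJ(\gamma_{d^*}\lambda)=\operatorname{ord}_dI_a(\lambda)$. This proves the following lemma.

**Lemma 2.1.** *For all $d$ and $n$, the multisets $\{\operatorname{ord}_dJ(\mu)\}_{\mu\vdash n}$ and $\{\operatorname{ord}_dI_a(\lambda)\}_{\lambda\vdash n}$ coincide. In particular, $\det X_{a,n}=\prod_{\lambda\vdash n}I_a(\lambda)$.*

## 3. Local bases

Fix a prime $r$ and a positive integer $e$ prime to $r$. Let $A=A_{r,e}$ be obtained from $\mathbb Z[q]$ by inverting all polynomials that are coprime to $\Phi_e$ modulo $r$. Put $t=q^e$ and $\pi_i=\Phi_{r^i}(t)$ for $i\ge0$. Reduction modulo $r$ shows that, in $A$:

- $\Phi_d(q)$ is a unit unless $d=er^i$ for some $i\geq 0$;
- $\Phi_{er^i}(q)$ is an associate of $\pi_i$;
- a polynomial $F\in\mathbb Z[t]$ with $r\nmid F(1)$ is a unit.

Let $\psi$ be the ring endomorphism of $A\otimes\Lambda$ given by $q\mapsto q^r$ and $p_k\mapsto p_{rk}$. It satisfies $\psi(x)\equiv x^r \pmod r$, so we may define
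$$\delta(x)=\frac{\psi(x)-x^r}{r}.$$
Both $\psi$ and $\delta$ commute with $X$, and
$$\delta(Dx)=\psi(D)\delta(x)+\delta(D)x^r.\tag{4}$$

For $j=j_0r^s$ with $r\nmid j_0$, put $y_j=\delta^s(p_{j_0})\in\Lambda^j$. This is a rational polynomial without constant term in $p_{j_0},p_{j_0r},\dots,p_j$. Modulo products of elements of positive degree it equals $p_j/r^s$, hence $j_0h_j$. Therefore
$$\mathbb Z_{(r)}\otimes\Lambda=\mathbb Z_{(r)}[y_1,y_2,\dots].$$
Write $y_\mu=\prod_iy_{\mu_i}$. Order these monomials lexicographically by their exponent vectors $(m_1(\mu),m_2(\mu),\dots)$.

**Proposition 3.1.** *There are elements $u_\mu\in A\otimes\Lambda^{|\mu|}$ such that $u_\mu-y_\mu$ is an $A$-linear combination of smaller monomials, and $Xu_\mu$ is divisible by $I_a(\lambda)$ whenever $\mu=\gamma_{e^*}\lambda$.*

*Proof.* Let $\alpha=\nu_r(N)$. Then $(er^i)^*=e^*r^{\max(i-\alpha,0)}$. The sets $K_{er^i}$ increase with $i$, and equal $K:=K_{er^\alpha}$ for $i\ge\alpha$. For $k\in K$, let $c(k)\le\alpha$ be the least $i$ with $k\in K_{er^i}$. Put
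$$P_c(m)=\prod_{i\ge c}\pi_i^{\lfloor m/r^{\max(i-\alpha,0)}\rfloor}.$$
If $\mu=\gamma_{e^*}\lambda$, then (1) and (3) give, up to a unit of $A$,
$$I_a(\lambda)=\prod_{k\in K}P_{c(k)}\big(m_{e^*k}(\mu)\big).\tag{5}$$

Fix $k\in K$, and put $j=e^*k$ and $c=c(k)$. Let $B_j=A[y_j,y_{jr},y_{jr^2},\dots]$. Since $\psi(y_i)=y_i^r+ry_{ir}$, the ring $B_j$ is stable under $\psi$ and $\delta$.

*Claim.* For each $m\ge0$ there is a homogeneous $u_{j,m}\in B_j$ of degree $jm$ in which $y_j^m$ has coefficient $1$, such that $P_c(m)$ divides $Xu_{j,m}$.

Put $D_b=P_c(r^b)$, so that
$$D_0=\pi_c\cdots\pi_\alpha,\qquad D_{b+1}=D_b^r\,\pi_{\alpha+b+1}.$$
We first compute $\delta(D_b)$. Note that $\psi(\pi_0)=\pi_0\pi_1$, and $\psi(\pi_i)=\pi_{i+1}$ for $i\ge1$. Let $G_0=D_0$ if $c=0$, and $G_0=D_0/\pi_c$ if $c>0$. Put $E=D_0^r/G_0\in\mathbb Z[t]$. It is divisible by $t-1$ if $c=0$, and by $\pi_c^r$ if $c>0$. In both cases $r^2\mid E(1)$.

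With $G_{b+1}=\psi(D_b)^r$, induction on $b$ gives
$$\psi(D_b)=G_b\,\pi_{\alpha+b+1},\qquad D_b^r=G_b\,E^{r^b}.$$
Hence
$$\delta(D_b)=G_b\varepsilon_b,\qquad\text{where }\ \varepsilon_b=\frac{\pi_{\alpha+b+1}-E^{r^b}}{r}.$$
As $G_b$ is monic, $\varepsilon_b\in\mathbb Z[t]$. As $\varepsilon_b(1)\equiv1\pmod r$, it is a unit of $A$.

Now define homogeneous elements $w_b\in B_j$ of degree $jr^b$ by
$$w_0=y_j,\qquad w_{b+1}=w_b^r-\varepsilon_b^{-1}E^{r^b}\delta(w_b).$$
We show by induction that $D_b$ divides $Xw_b$.

For $c\le i\le\alpha$ we have $(er^i)^*=e^*$, and $K_{er^i}$ contains every divisor $k'$ of $k$. The element $y_j$ is a polynomial without constant term in the corresponding $p_{e^*k'}$. By (2), the monic polynomial $\prod_{i=c}^\alpha\Phi_{er^i}$ divides $Xy_j$ in $\mathbb Q\otimes\Lambda[q]$, hence in $\Lambda[q]$. So $D_0$ divides $Xw_0$.

If $Xw_b=D_bx$, then (4) gives
$$Xw_{b+1}=D_b^rx^r-\varepsilon_b^{-1}E^{r^b}\big(G_b\pi_{\alpha+b+1}\delta(x)+G_b\varepsilon_bx^r\big)=-\varepsilon_b^{-1}D_{b+1}\,\delta(x).$$
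This completes the induction.

The $A$-algebra map $B_j\to A$ sending $y_j$ to $1$ and the other generators to $0$ commutes with $\psi$, hence with $\delta$. It therefore sends every $w_b$ to $1$. This says that $y_j^{r^b}$ has coefficient $1$ in $w_b$.

Write $m=\sum_b n_br^b$ in base $r$. Then $P_c(m)=\prod_bD_b^{n_b}$, so $u_{j,m}=\prod_bw_b^{n_b}$ proves the claim.

For $j\notin e^*K$ put $u_{j,m}=y_j^m$. In all cases the leading term of $u_{j,m}$ is $y_j^m$. By (5), the elements $u_\mu=\prod_ju_{j,m_j(\mu)}$ have the required properties. ∎

The $u_\mu$ with $\mu\vdash n$ form a basis of $A\otimes\Lambda^n$. By the determinant formula of Lemma 2.1, so do the elements $Xu_\mu/I_a(\lambda)$. Thus
$$X_{a,n}\equiv_{A_{r,e}}\operatorname{diag}(I_a(\lambda))_{\lambda\vdash n}.\tag{6}$$

## 4. From local to global

We use two classical theorems.

**(SA)** For a number field $F$, the group $SL_k(F)$ is dense in $SL_k$ of the finite adèles of $F$ [PR, Theorem 7.12].

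**(SK)** For $h\ge3$ and $m\ge1$, the group $SL_h(\mathbb Z[q]/(q^m-1))$ is generated by elementary matrices. This combines the vanishing of $SK_1$ for integral group rings of finite cyclic groups [BMS, O] with stability for $K_1$ of one-dimensional Noetherian rings [V].

**Lemma 4.1.** *If $f$ is a product of cyclotomic polynomials and $h\ge3$, then $SL_h(\mathbb Z[q])\to SL_h(\mathbb Z[q]/(f))$ is surjective.*

*Proof.* It suffices to show that the target is generated by elementary matrices. Let $f_0$ be the product of the distinct irreducible factors of $f$, and choose $m$ with $q^m-1=f_0f_1$. The ring $\mathbb Z[q]/(q^m-1)$ is the fibre product of $\mathbb Z[q]/(f_0)$ and $\mathbb Z[q]/(f_1)$ over the finite ring $\mathbb Z[q]/(f_0,f_1)$.

Let $V\in SL_h(\mathbb Z[q]/(f_0))$. Its image over the finite ring is a product of elementary matrices, so that image lifts to $SL_h(\mathbb Z[q]/(f_1))$. Hence $V$ lifts to $SL_h(\mathbb Z[q]/(q^m-1))$. By (SK), $V$ is a product of elementary matrices.

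It remains to treat a matrix in $SL_h(\mathbb Z[q]/(f))$ that is the identity modulo the nilpotent ideal $(f_0)$. Row operations reduce it to a diagonal matrix of determinant $1$. Such a matrix is a product of elementary matrices by Whitehead's lemma. ∎

**Proposition 4.2.** *Let $h\ge3$, let $L_0\subseteq\mathbb Z^h$ have finite index, and put $L=\mathbb Z[q]\otimes L_0$. Let $I_1,\dots,I_h,J_1,\dots,J_h$ be products of cyclotomic polynomials such that $X=\operatorname{diag}(J_i)$ preserves $L$. Assume:*

1. *For each $d$, the multisets $\{\operatorname{ord}_dI_j\}$ and $\{\operatorname{ord}_dJ_i\}$ coincide.*
2. *For each pair $(r,e)$ there are a basis $y_1,\dots,y_h$ of $\mathbb Z_{(r)}\otimes L_0$, a total order $\prec$ on the indices, and vectors $u_j\in y_j+\sum_{i\prec j}A_{r,e}\,y_i$ with $Xu_j\in I_j(A_{r,e}\otimes L_0)$.*

*Then the matrix of $X$ on $L$ is equivalent to $\operatorname{diag}(I_j)$ over $\mathbb Z[q]$.*

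*Proof.* Put
$$\Delta=[\mathbb Z^h:L_0],\qquad f=\prod_jI_j=\prod_iJ_i,\qquad \mathcal D=\{d:\Phi_d\mid f\},\qquad \mathcal O_d=\mathbb Z[\zeta_d].$$
We may assume $f\ne1$. Let $\mathcal M$ be the set of $h\times h$ matrices $U$ whose $j$-th column $u_j$ satisfies $u_j\in L$ and $Xu_j\in I_jL$, for every $j$. Since $I_j$ is monic, the second condition says that $I_j\mid J_iU_{ij}$ in $\mathbb Q[q]$ for all $i$.

The set $\mathcal M$ is closed under addition, under multiplying a column by a polynomial, and under adding an element of $fL$ to a column. It suffices to find $U\in\mathcal M$ whose columns form a basis of $L$. Comparing determinants then shows that the $Xu_j/I_j$ also form a basis.

For $U\in\mathcal M$ and $d\in\mathcal D$, we have $U_{ij}(\zeta_d)=0$ whenever $\operatorname{ord}_dJ_i<\operatorname{ord}_dI_j$. Let $U_{d,s}$ be the submatrix of $U(\zeta_d)$ with rows $\operatorname{ord}_dJ_i=s$ and columns $\operatorname{ord}_dI_j=s$. It is square by hypothesis 1. We call the nonempty $U_{d,s}$ the *blocks* of $U$. By triangularity,
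$$\det U(\zeta_d)=\pm\prod_s\det U_{d,s}.\tag{7}$$

**Step 1.** *There is an integer $m>1$ such that the blocks of any $U\in\mathcal M$ can be changed by arbitrary matrices over the ideals $m\mathcal O_d$ without leaving $\mathcal M$.*

Let $(i,j)$ be a position in the block $(d,s)$, and let $g\in\mathbb Z[q]$. The matrix whose only nonzero entry is $g\Delta f/\Phi_d^{\operatorname{ord}_df}$, in position $(i,j)$, lies in $\mathcal M$. It vanishes at $\zeta_{d'}$ for all $d'\in\mathcal D\setminus\{d\}$. As $g$ varies, its entry at $\zeta_d$ runs through a nonzero ideal of $\mathcal O_d$. Choose $m$ in all these ideals, and also divisible by $\Delta$ and by every $d\in\mathcal D$.

**Step 2.** *For each prime $r$ there is $U^{(r)}\in\mathcal M$ whose block determinants are nonzero rational integers, with $\sum_s\nu_r(\det U^{(r)}_{d,s})=\nu_r(\Delta)$ for every $d\in\mathcal D$.*

Fix $e$, and let $U$ be the matrix over $A_{r,e}$ whose columns are given by hypothesis 2. Then $\det U\in\Delta\mathbb Z_{(r)}^\times$. If $d=er^i\in\mathcal D$, then $U$ can be evaluated at $\zeta_d$ and has the triangular shape described above.

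Let $T=\{j:\operatorname{ord}_dI_j\ge s\}$. Let $\Omega$ be the exterior product of the $|T|$ standard basis vectors whose indices $i$ satisfy $\operatorname{ord}_dJ_i\ge s$. Then
$$\bigwedge_{j\in T}u_j(\zeta_d)=\pm\Big(\prod_{s'\ge s}\det U_{d,s'}\Big)\,\Omega .$$
Expand both sides in exterior products of the $y_j$, and take the coefficient of $\bigwedge_{j\in T}y_j$. On the left it is $1$, by unitriangularity. In $\Omega$ it is rational. Hence $\prod_{s'\ge s}\det U_{d,s'}\in\mathbb Q^\times$ for all $s$. So every $\det U_{d,s}$ lies in $\mathbb Q^\times$.

Now let $e$ vary. Write $f=\prod_ef_e$, where $f_e$ collects the factors $\Phi_{er^i}$. The $f_e$ are monic and pairwise coprime modulo $r$, so
$$\mathbb Z_{(r)}[q]/(f)=\prod_e\mathbb Z_{(r)}[q]/(f_e)=\prod_eA_{r,e}/(f).$$
Choose columns in $\mathbb Z_{(r)}\otimes L$ that agree modulo $f$ with the above columns for every $e$. The divisibility conditions and the blocks depend only on the columns modulo $f$. Multiplying by a suitable integer prime to $r$ therefore gives $U^{(r)}\in\mathcal M$. Its block determinants lie in $\mathbb Q^\times\cap\mathcal O_d$, and (7) gives the formula for their valuations.

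**Step 3: correction by cyclotomic units.** Put
$$\omega_{d,s}=\prod_{r\mid m}r^{\nu_r(\det U^{(r)}_{d,s})},\qquad\text{so that}\qquad\prod_s\omega_{d,s}=\Delta .$$
By the Chinese remainder theorem, some integer linear combination $U$ of the $U^{(r)}$ is congruent to $U^{(r)}$ modulo $r^{\nu_r(m\Delta)}$ for every $r\mid m$. Then $\det U_{d,s}=\omega_{d,s}x_{d,s}$, where $x_{d,s}\in\mathcal O_d$ satisfies
$$x_{d,s}\equiv z_{d,s}\eta_{d,s}\pmod{m},\qquad z_{d,s}\in\mathbb Z\text{ prime to }m,\quad\eta_{d,s}\in\mathcal O_d^\times.\tag{8}$$
At this stage all $\eta_{d,s}$ equal $1$. We modify $U$, keeping (8), until all $z_{d,s}$ equal $1$.

Treat the blocks in order of decreasing $d$. For the block $(d,s)$, choose $c>0$ with $cz_{d,s}\equiv1\pmod m$. Multiply one column $j$ with $\operatorname{ord}_dI_j=s$ by
$$\frac{q^{cd}-1}{q^d-1}.$$
Let $d'\in\mathcal D$. The value of this polynomial at $\zeta_{d'}$ is $c$ if $d'\mid d$. Otherwise it is a unit of $\mathcal O_{d'}$, because $c$ is prime to $d'$. So (8) is preserved, and we may now take $z_{d,s}=1$.

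The other blocks with the same $d$ are unchanged, and the determinants of blocks with $d'>d$ are multiplied by units. Thus earlier corrections persist. At the end, $x_{d,s}\equiv\eta_{d,s}\pmod m$ for every block.

**Step 4: strong approximation.** Fix a block, and drop the subscripts on $\omega,x,\eta$. We seek a matrix $Y$ over $\mathcal O_d$ with
$$Y\equiv U_{d,s}\pmod m,\qquad\det Y=\omega\eta .$$
There is a solution in every completion of $\mathcal O_d$. At a prime dividing $m$, multiply the first column of $U_{d,s}$ by $\eta/x$. At any other prime, take $\operatorname{diag}(\omega\eta,1,\dots,1)$. The matrices of determinant $\omega\eta$ form a coset of the special linear group, and the local solutions form a nonempty open set of its finite adelic points. By (SA), a global solution exists.

By Step 1, these solutions are the blocks of a new $U\in\mathcal M$. By (7), it satisfies $\det U(\zeta_d)\in\Delta\mathcal O_d^\times$ for every $d\in\mathcal D$.

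**Step 5: lifting.** Let $V$ express the columns of $U$ in a $\mathbb Z$-basis of $L_0$. Then $\det V=\pm\det U/\Delta$ is a unit modulo every $\Phi_d$ dividing $f$, hence a unit modulo $f$. After multiplying one column by a polynomial, we may assume that $\det V\equiv1\pmod f$.

By Lemma 4.1, $V$ is congruent modulo $f$ to an element of $SL_h(\mathbb Z[q])$. So we can change the columns of $U$ by elements of $fL$ to obtain a basis of $L$. The resulting matrix lies in $\mathcal M$. ∎

## 5. Proof of Theorem B

For $n\le1$ the theorem follows from Lemma 2.1.

For $n\ge3$, apply Proposition 4.2 to
$$L_0=\Lambda^n\subseteq\bigoplus_{\mu\vdash n}\mathbb Z\,p_\mu/n!,$$
which has rank at least $3$. Hypothesis 1 is Lemma 2.1. Hypothesis 2 is Proposition 3.1, with the bases reindexed by $\gamma_{e^*}$.

For $n=2$, the basis $p_1^2,\ (p_2-p_1^2)/2$ gives
$$X_{a,2}=\begin{pmatrix}a(q)^2&\big(a(q^2)-a(q)^2\big)/2\\0&a(q^2)\end{pmatrix}.$$
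By (1), $G=I_a((2))$ divides $I_a((1,1))$. The entries of $X_{a,2}$ generate the ideal $(G)$ of $\mathbb Z[q]$. Indeed, this follows from (6) at maximal ideals containing the determinant, and it is trivial at the others.

The upper left entry is an integer combination of the entries of the second column. So that column is $G$ times a unimodular column, which an element of $SL_2(\mathbb Z[q])$ takes to $(0,1)^{\mathsf T}$. A column operation now makes the matrix diagonal. The determinant identifies the other diagonal entry as $I_a((1,1))$. ∎

## 6. Proof of Theorem A

Take $N=\ell$, let $S$ consist of the divisors of $\ell$ greater than $1$, and put $q=v^2$. Then $a=(q^\ell-1)/(q-1)$ and $K_d=\{k:(d,\ell)\nmid k\}$. The left side of part 1 is $v^{-(\ell-1)n}$ times the transposed matrix of $X_a$ in the Schur basis.

Up to a power of $v$,
$$f_{k,t}=\frac{q^{\ell t}-1}{q^{B}-1},\qquad B=(\ell,k)\,t/t_k .$$
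So $\operatorname{ord}_df_{k,t}=1$ if $d\mid\ell t$ and $d\nmid B$, and it is $0$ otherwise. The condition $d\mid\ell t$ says that $d^*\mid t$.

For a prime $r\nmid\ell_k$ we have $\nu_r(B)=\nu_r(\ell t)$. For $r\mid\ell_k$ we have $\nu_r(B)=\nu_r(k)<\nu_r(\ell)$. Hence, given $d\mid\ell t$,
$$d\mid B\iff\nu_r(d)\le\nu_r(k)\text{ for all }r\mid\ell_k\iff(d,\ell)\mid k .$$
Thus $\Phi_d$ divides $f_{k,t}$ exactly when $d^*\mid t$ and $k\in K_d$. It follows that $I^v_\ell(\lambda)$ equals $I_a(\lambda)$ up to a power of $v$. Part 1 now follows from Theorem B.

Evseev and Tsuchioka prove in [ET, §3] that the graded Cartan matrix of a block of weight $w$ is equivalent over $\mathcal A$ to the direct sum of the left sides of part 1 for $0\le n\le w$, taken with multiplicities $\mathrm{par}_{\ell-2}(w-n)$. This gives part 2. They also prove there that their Conjecture 1.9, which is part 1, implies their Conjecture 1.6, which is part 3. ∎

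## 7. Proof of Theorem C

We use the standard multi-coloured version of $X_a$; compare [H], [E, §3] and [ET]. Let $C$ be a $b\times b$ matrix over $\mathbb Z[x^{\pm1}]$. Define an algebra endomorphism of $\mathbb Z[x^{\pm1}]\otimes\Lambda^{\otimes b}$ by
$$X_C(p_k^{(j)})=\sum_iC_{ij}(x^k)\,p_k^{(i)},$$
and let $X_{C,w}$ be its matrix in degree $w$. It is integral for the same reason as $X_a$, and $X_{CC'}=X_CX_{C'}$. Consequently
$$C\equiv\operatorname{diag}(a_1,\dots,a_b)\quad\Longrightarrow\quad X_{C,w}\equiv\bigoplus_{w_1+\dots+w_b=w}\ \bigotimes_iX_{a_i,w_i}.\tag{9}$$

Kang, Kashiwara and Oh [KKO] identify the Grothendieck groups of graded projective modules and of finite-dimensional graded modules over $\bigoplus_\theta H_\theta$ with the Lusztig form of $V(\Lambda_0)$ and its dual. The Cartan map is the natural inclusion. Lusztig's braid operators preserve both lattices and permute the weight spaces through the Weyl group. So the equivalence class of the graded Cartan matrix of $H_\theta$ depends only on the weight $w$, and not on the field. We may therefore assume that $H_\theta$ is a RoCK block in characteristic $0$.

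By Kleshchev's theorem [Kl, Theorem B], $H_\theta$ is then graded Morita equivalent to the generalised Schur algebra $T=T^{\mathsf A}(w,w)$ of a Brauer tree superalgebra $\mathsf A$. We recall the relevant structure from [Kl, KM]. Let $\Gamma$ be the $b\times b$ matrix with $\Gamma_{ij}=1$ if $|i-j|=1$ or $i=j=1$, and $\Gamma_{ij}=0$ otherwise.

- The space $e_i\mathsf Ae_j$ has a basis with $\delta_{ij}$ even elements in each of the degrees $0$ and $4$, and $\Gamma_{ij}$ odd elements in degree $2$.
- A homogeneous basis of $T$ is indexed by multisets of $w$ triples $(\beta,s,s')$ in which no triple with $\beta$ odd is repeated. Here $\beta$ is a basis element of $\mathsf A$ and $1\le s,s'\le w$. The degree is the sum of the degrees of the $\beta$. A triple with $\beta\in e_i\mathsf Ae_j$ contributes $1$ to the coordinate $(i,s)$ of the left weight and to the coordinate $(j,s')$ of the right weight.
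- The degree zero part of $T$ is $\bigoplus_{w_1+\dots+w_b=w}\bigotimes_iS(w,w_i)$, where the $S(w,w_i)$ are classical Schur algebras.

Let $\xi_{\boldsymbol\mu}$ be the weight idempotent of a $b$-multipartition $\boldsymbol\mu$ of $w$. Highest weight theory for Schur algebras shows that the modules $T\xi_{\boldsymbol\mu}$ are unitriangularly related to the indecomposable projectives. Thus the graded Cartan matrix is equivalent to $(\dim_v\xi_{\boldsymbol\lambda}T\xi_{\boldsymbol\mu})$.

Put $q=-v^2$ and $C(q)=(1+q^2)\mathrm{Id}-q\Gamma$. Counting basis elements, $\dim_v\xi_{\boldsymbol\lambda}T\xi_{\boldsymbol\mu}$ is the coefficient of $x^{\boldsymbol\lambda}y^{\boldsymbol\mu}$ in
$$\prod_{i,j,s,s'}\frac{(1-q\,x_{is}y_{js'})^{\Gamma_{ij}}}{\big((1-x_{is}y_{js'})(1-q^2x_{is}y_{js'})\big)^{\delta_{ij}}}=\sum_{\boldsymbol\mu}(X_Ch_{\boldsymbol\mu})(x)\,m_{\boldsymbol\mu}(y).$$
Here $X_C$ is formed with respect to the variable $q$, the $m_{\boldsymbol\mu}$ are monomial symmetric functions, and the equality comes from applying $X_C$ to the Cauchy identity. So the graded Cartan matrix is equivalent to $X_{C,w}|_{q=-v^2}$.

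The matrix $C$ is tridiagonal, and the entries next to the diagonal are units. Hence $C\equiv\operatorname{diag}(1,\dots,1,\det C)$. Its determinant $c_b$ satisfies
$$c_0=1,\qquad c_1=1-q+q^2,\qquad c_b=(1+q^2)c_{b-1}-q^2c_{b-2},$$
so $c_b=(1+q^\ell)/(1+q)=a$. This is admissible, with $N=2\ell$ and $S=\{2j:j\mid\ell,\ j>1\}$. The first assertion of Theorem C follows from (9) and Theorem B.

For the second, $K_d$ is empty unless $d$ is even and not a power of $2$. For such $d$, we have $\Phi_d(-1)=r$ if $d=2r^i$ with $r$ an odd prime, and $\Phi_d(-1)=1$ otherwise. If $d=2r^i$, then
$$d^*=r^i/(r^i,\ell),\qquad K_d=\{k\text{ odd}:(r^i,\ell)\nmid k\}.$$
Comparing with §6 gives $I_a(\lambda)|_{q=-1}=I^v_\ell(\lambda^{\rm odd})|_{v=1}$, where $\lambda^{\rm odd}$ consists of the odd parts of $\lambda$. This is the stated product. ∎

## 8. Proof of Theorem D

Let $C$ be the quantum Cartan matrix of the finite type, with $[2]$ on the diagonal and $-1$ for each edge. Every weight of the basic representation is Weyl conjugate to $\Lambda_0$ minus $w$ times the null root, for some $w\ge0$. The Gram matrix on that weight space is equivalent over $\mathcal A$ to $X_{C,w}$, formed with respect to $v$; see [T] and [ET, §3]. Put $q=v^2$.

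In type $A_n$ we have $C\equiv\operatorname{diag}(1,\dots,1,[n+1])$. In the other types the diagram has three arms with $1$, $b-1$ and $c-1$ vertices, where $(b,c)=(n-2,2)$ for $D_n$ and $(b,c)=(3,n-3)$ for $E_n$. Pivoting on the entries $-1$ reduces $C$ to the direct sum of an identity matrix and
$$\begin{pmatrix}[b]&-[c]\\ [b+2]&-[2][c-1]\end{pmatrix}.$$

For $D_n$ with $n$ even, $[2]$ divides $[b]$, and this matrix is equivalent to $\operatorname{diag}(1+q,\,1+q^{n-1})$. In the remaining cases $b$ is odd, so the first column is unimodular. Computing the determinant then gives $C\equiv\operatorname{diag}(1,\dots,1,a)$, with $a$ as follows.

| Type | $D_n$, $n$ odd | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|
| $a(q)$ | $(1+q)(1+q^{n-1})$ | $\Phi_3\Phi_{12}$ | $\Phi_2\Phi_{18}$ | $\Phi_{30}$ |

Theorem B and (9) give explicit diagonal forms in types $A_n$, $D_n$ with $n$ even, and $E_8$. In every other type, $X_{C,w}$ is equivalent to a direct sum $Z_w$ of one copy of $X_{a,w}$ and several copies of the $X_{a,j}$ with $j<w$. We show that some $Z_w$ is not diagonalisable.

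### Types $D_n$ with $n\equiv1\pmod4$, $E_6$ and $E_7$

Take respectively
$$(r,\zeta,G)=(2,1,1),\qquad(2,\zeta_3,\Phi_3),\qquad(3,-1,\Phi_2).$$
In the basis $y_\mu$ of §3, the matrix $X_{a,r}$ has, over $\mathbb Z_{(r)}[q]$, the direct summand
$$W=\begin{pmatrix}a^r&\delta(a)\\0&a(q^r)\end{pmatrix}=G\begin{pmatrix}\beta-r\gamma&\gamma\\0&\beta\end{pmatrix},$$
where $\beta=a(q^r)/G$ and $\gamma=\delta(a)/G$. The pair $(\beta-r\gamma,\beta)$ is respectively
$$\big(a(q)^2,\ a(q^2)\big),\qquad(\Phi_3\Phi_{12}^2,\ \Phi_6\Phi_{24}),\qquad(\Phi_2^2\Phi_{18}^3,\ \Phi_6\Phi_{54}).$$
In each pair the two polynomials are coprime, and both values at $q=\zeta$ are divisible by $r^2$. Hence $r,\beta,\gamma$ lie in a maximal ideal $\mathfrak m$ of $\mathcal A$, and $\beta,\gamma$ is a regular sequence in $O=\mathcal A_{\mathfrak m}$.

Suppose that $Z_r$ is diagonalisable. Nonzero cyclic $O$-modules have local endomorphism rings. By the Krull–Schmidt–Azumaya theorem, the cokernel of $W$ over $O$ is a direct sum of quotients of $O$ by principal ideals. There are exactly two summands, because all entries of $W$ lie in $\mathfrak m$. Comparing Fitting ideals gives $g_1,g_2\in O$ with
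$$(g_1,g_2)=(\beta,\gamma)=:\mathfrak c,\qquad(g_1g_2)=\big(\beta(\beta-r\gamma)\big).$$
The ring $\bigoplus_i\mathfrak c^i/\mathfrak m\mathfrak c^i$ is a polynomial ring in $\beta,\gamma$ over a field of characteristic $r$. In it, $g_1$ and $g_2$ are independent linear forms whose product is a scalar multiple of $\beta^2$. This is impossible.

### Type $D_n$ with $n\equiv3\pmod4$ and $n\ge7$

Let $s$ be an odd prime dividing $n-1$, and consider the eigenvalues of $Z_s$. For $d=2,4,4s$, the largest value of $\operatorname{ord}_d$ is $\tau_d=s$, attained only at the eigenvector $P_d=p_1^s$. For $d=2s$ it is $\tau_d=1$, attained only at $P_d=p_s$. For these four values of $d$, the polynomial $\Phi_d(v^2)=\Phi_{2d}(v)$ is irreducible.

Suppose that $Z_su_i=g_iu_i'$ for two $\mathcal A$-bases $(u_i)$ and $(u_i')$. By uniqueness of elementary divisors over a discrete valuation ring, there is exactly one index $i(d)$ for which $\Phi_{2d}(v)^{\tau_d}$ divides $g_{i(d)}$.

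The value of $\Phi_{2d}(v)^{\tau_d}Z_s^{-1}$ at $v=\zeta_{2d}$ has rank one. Its image is spanned by $u_{i(d)}(\zeta_{2d})$, and also by $P_d$. Both vectors are unimodular over $\mathbb Z[\zeta_{2d}]$, so they differ by a unit.

If $d'/d$ is a prime $r$, then $\Phi_{2d}(v)$ and $\Phi_{2d'}(v)$ lie in a common maximal ideal containing $r$. Reducing modulo that ideal shows that $i(d)=i(d')$ if and only if $P_d$ and $P_{d'}$ are proportional modulo $r$. Since $p_1^s\equiv p_s\pmod s$, we obtain
$$i(4s)=i(4)=i(2)=i(2s).$$
But in the monomial basis $p_s=m_{(s)}$ and $p_1^s=m_{(s)}+s\,m_{(s-1,1)}+\cdots$. These are not proportional modulo $2$, so $i(2s)\ne i(4s)$. This contradiction proves Theorem D. ∎
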